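# Path large deviations and sharp asymptotics for the one-dimensional Edwards model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van der Hofstad, den Hollander and König found the large deviation rate function $I$ of the endpoint of the one-dimensional Edwards polymer, and showed that it is linear below a critical drift $b^{**}$. We strengthen their theorem in three ways. (1) The entire rescaled path satisfies a large deviation principle in the uniform topology. Its rate function is non-local: a level crossed $n$ times contributes through the principal eigenvalue of a quartic oscillator in $\mathbb R^{2n}$. (2) We determine the density of the endpoint up to a factor $1+o(1)$, uniformly on the whole line. (3) We identify the limit law of the path conditioned on its drift $b$. For $0<b<b^{**}$ this limit is random. The path overshoots at both ends, divides the available time uniformly at random between the two overshoots, and traverses them at an explicit speed strictly larger than $b^{**}$.

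## 1. Introduction and main results

### 1.1 The Edwards model

Let $B$ be a one-dimensional Brownian motion with $B_0=0$, law $P$ and local times $L(T,x)$. The Edwards polymer of length $T$ is the law $\mathbb Q_T$ given by
$$
\frac{d\mathbb Q_T}{dP}=\frac{e^{-H_T}}{E(e^{-H_T})},\qquad H_T=\int_{\mathbb R}L(T,x)^2\,dx .
$$
The model with weight $e^{-\beta H_T}$, $\beta>0$, reduces to this one by Brownian scaling.

Let $\rho(a)$ be the principal eigenvalue of the operator
$$
(\mathcal K^ax)(h)=2hx''(h)+2x'(h)+(ah-h^2)x(h)
$$
on $L^2=L^2[0,\infty)$, and let $x_a$ be its positive normalized eigenfunction. The function $\rho$ is analytic, strictly increasing and strictly convex. Write the zeros of the Airy function $\mathrm{Ai}$ as $-2^{-1/3}\alpha_k$, with $0<\alpha_0<\alpha_1<\cdots$, and define $a^*,a^{**},b^{**}$ by
$$
\rho(a^*)=0,\qquad a^{**}=\alpha_0,\qquad b^{**}=1/\rho'(a^{**}).
$$
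For $0\le b\le b^{**}$ put $a(b)=a^{**}$. For $b>b^{**}$ let $a(b)$ be the solution of $\rho'(a)=1/b$. Set
$$
I(b)=a(b)-b\,\rho(a(b)).
$$

**Theorem 1.1** (van der Hofstad, den Hollander and König [HHK1, HHK2]). *As $T\to\infty$:*

1. *$\frac1T\log E(e^{-H_T})\to-a^*$.*
2. *$\frac1T\log E(e^{-H_T};\,|B_T-bT|\le\gamma_T)\to-I(b)$ for $b\ge0$ and $\sqrt T\ll\gamma_T\ll T$.*

The law of large numbers for $|B_T|$ is due to Westwater [W], and the central limit theorem is in [HHK1]. Najnudel [Naj] later proved that $\mathbb Q_T$ converges on bounded time intervals.

Theorem 1.1 concerns only the endpoint, and only the exponential order. We remove both restrictions.

### 1.2 Main results

Let $\mathcal C$ be the space of continuous $f\colon[0,1]\to\mathbb R$ with $f(0)=0$, with the supremum norm. Put
$$
\xi_T(t)=B_{tT}/T,\qquad \mathbb M_T(\cdot)=E(e^{-H_T};\,\xi_T\in\cdot\,).
$$
For $\mathbf a\in\mathbb R^n$, let $\rho_n(\mathbf a)$ be the principal eigenvalue of
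$$
\mathcal H_{\mathbf a}=\tfrac12\Delta+V_{\mathbf a},\qquad V_{\mathbf a}(z)=\sum_{i=1}^na_i|z_i|^2-|z|^4,\qquad z=(z_1,\dots,z_n)\in(\mathbb R^2)^n .
$$
The substitution $h=|z|^2$ shows that $\rho_1=\rho$. For $\theta\in(0,\infty)^n$ define
$$
\Phi(\theta)=\sup_{\mathbf a\in\mathbb R^n}\,[\mathbf a\cdot\theta-\rho_n(\mathbf a)],\tag{1.1}
$$
and let $\Phi$ of the empty vector be $0$.

Let $\mathcal D$ consist of the absolutely continuous $f\in\mathcal C$ with $f'\in L^2[0,1]$ whose occupation measure has a density $\ell_f\in L^2(\mathbb R)$. Call a level $x$ *regular* for $f$ if $f^{-1}(x)$ is a finite, possibly empty, subset of $(0,1)$ on which $f'$ exists and does not vanish. For absolutely continuous $f$ almost every level is regular, by the area formula. At a regular level put
$$
N_f(x)=\#f^{-1}(x),\qquad \theta_f(x)=\big(1/|f'(t)|\big)_{t\in f^{-1}(x)} .
$$
The rate function is
$$
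J(f)=\int_{\mathbb R}\Phi(\theta_f(x))\,dx\quad\text{for }f\in\mathcal D,\qquad J(f)=\infty\quad\text{otherwise.}
$$

**Theorem 1.2** (Path large deviations). *The function $J$ has compact level sets and is finite exactly on $\mathcal D$. For every Borel set $\mathcal A\subset\mathcal C$,*
$$
-\inf_{\mathcal A^\circ}J\le\liminf_{T\to\infty}\frac1T\log\mathbb M_T(\mathcal A)\le\limsup_{T\to\infty}\frac1T\log\mathbb M_T(\mathcal A)\le-\inf_{\overline{\mathcal A}}J .
$$
*Hence $\xi_T$ satisfies the large deviation principle under $\mathbb Q_T$ with good rate function $J-a^*$.*

Our second result concerns the endpoint density. Let $p_T$ be the density of $B_T$, let $P_T^y$ be the law of the Brownian bridge from $0$ to $y$ in time $T$, and put
$$
Z_T(y)=p_T(y)\,E_T^y(e^{-H_T}).
$$
This function is even, so we take $y\ge0$. For $a<a^{**}$ and $h\ge0$ define
$$
g_a(h)=\frac{\mathrm{Ai}(2^{-1/3}(h-a))}{\mathrm{Ai}(-2^{-1/3}a)},\qquad r_a=(a^{**}-a)g_a .
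$$
As $a\uparrow a^{**}$, the function $r_a$ tends to
$$
r(h)=r_{a^{**}}(h)=2^{1/3}\,\frac{\mathrm{Ai}(2^{-1/3}(h-a^{**}))}{\mathrm{Ai}'(-2^{-1/3}a^{**})} .
$$
Given $(T,y)$, abbreviate
$$
b=\frac yT,\quad a=a(b),\quad \delta=a^{**}-a,\quad D=T-y\rho'(a)=\Big(T-\frac y{b^{**}}\Big)_+,\quad\sigma^2=y\rho''(a).\tag{1.2}
$$
With $\mathcal N$ a standard normal variable, let
$$
\Psi=E\big[(D+\sigma\mathcal N)_+\,e^{-\delta(D+\sigma\mathcal N)}\big].
$$

**Theorem 1.3** (Sharp asymptotics). *As $T\to\infty$, uniformly in $y\in[0,\infty)$,*
$$
Z_T(y)=(1+o(1))\,e^{-aT}\,\langle r_a,e^{y\mathcal K^a}r_a\rangle\,\Psi .\tag{1.3}
$$
*In particular, for fixed $b$ and with $\kappa=\langle r,x_{a^{**}}\rangle$,*
$$
e^{TI(b)}Z_T(bT)\sim
\begin{cases}
2T,&b=0,\\
\kappa^2(1-b/b^{**})\,T,&0<b<b^{**},\\
\kappa^2\sqrt{b\rho''(a)T/2\pi},&b=b^{**},\\
\langle g_a,x_a\rangle^2\big/\sqrt{2\pi b\rho''(a)T},&b>b^{**}.
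\end{cases}\tag{1.4}
$$

Formula (1.3) includes the local central limit regime, the critical window $y=b^{**}T+O(\sqrt T)$, and arbitrarily large drifts.

Our third result describes how a prescribed drift is realized. Put
$$
v^{**}=\int_0^\infty\frac{r(h)^2}{h}\,dh .
$$
For $0\le b<b^{**}$ and $u\in[0,1]$, write $s=1-b/b^{**}$. Let $f_{b,u}\in\mathcal C$ be the polygonal path with the following five consecutive pieces:

| slope | $-v^{**}$ | $v^{**}$ | $b^{**}$ | $v^{**}$ | $-v^{**}$ |
|---|---|---|---|---|---|
| duration | $us/2$ | $us/2$ | $1-s$ | $(1-u)s/2$ | $(1-u)s/2$ |

For $b\ge b^{**}$ put $f_{b,u}(t)=bt$.

**Theorem 1.4** (Optimal strategies). *Let $U$ be uniform on $[0,1]$.*

1. *For $b\ge0$, $\min\{J(f):f(1)=b\}=I(b)$. The minimizers are exactly the paths $f_{b,u}$ if $b>0$, and $\pm f_{0,u}$ if $b=0$, where $u\in[0,1]$.*
2. *$v^{**}>b^{**}$.*
3. *If $y_T/T\to b\in(0,\infty)$, then $\xi_T$ converges in law to $f_{b,U}$ under $\mathbb Q_T(\,\cdot\mid B_T=y_T)$. Under $\mathbb Q_T(\,\cdot\mid B_T=0)$ it converges to $\pm f_{0,U}$, with an independent fair sign.*

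In [HHK2] the linear piece of $I$ is interpreted through a path that has drift $b^{**}$ and then drift $-b^{**}$. By Theorem 1.4 that path is not optimal. The two strands of an overshoot repel each other, which makes both move faster. The theorems of [HHK2] are unaffected, since their proofs do not use this interpretation.

The use of Ray–Knight theorems, ground state transformations and Airy expansions in this model is taken from [HHK1, HHK2]. The case $y=0$ of Theorem 1.3 is known: under the standard bridge, $H_1$ is distributed as twice the Brownian excursion area (see [CSY]). Section 3.2 follows the spectral method of Nagaev [Nag]. For lattice polymers in the ballistic regime, see [IV] for local limit theorems and [KV] for typical shapes in a force field. Budway, Sasada and Shkolnikov [BSS] obtained sharp asymptotics and conditional limit theorems across a comparable transition, for occupation times of Brownian motion with drift.

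Section 2 collects facts about oscillators and local times. Section 3 contains two basic propositions: a discretization of $J$, and a local limit theorem for operators. Theorems 1.2–1.4 are proved in Section 4. Throughout, $c$ and $C$ are positive constants that may change from line to line.

## 2. Preliminaries

### 2.1 Quartic oscillators

We use the following standard facts about Schrödinger operators with confining potentials [K, RS].

* The principal eigenvalue of $\mathcal H_{\mathbf a}$ is simple and isolated. Its normalized eigenfunction $\psi_{\mathbf a}$ is smooth and positive, and decays faster than exponentially together with its gradient.
* The function $\rho_n$ is smooth and convex, with $\partial_i\rho_n(\mathbf a)=\int|z_i|^2\psi_{\mathbf a}^2$.
* Start a Brownian motion $W$ from Lebesgue measure and weight it by
$$
\psi_{\mathbf a}(W_0)\,e^{\int_0^\lambda V_{\mathbf a}(W_x)dx-\lambda\rho_n(\mathbf a)}\,\psi_{\mathbf a}(W_\lambda).\tag{2.1}
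$$
The result is the law on $[0,\lambda]$ of a stationary ergodic diffusion with marginal density $\psi_{\mathbf a}^2$.

**Lemma 2.1.** *Let $\theta\in(0,\infty)^n$ and $|\theta|_1=\sum_i\theta_i$. Then*
$$
\sum_i\frac1{2\theta_i}+|\theta|_1^2\le\Phi(\theta)\le\sum_i\frac1{2\theta_i}+2|\theta|_1^2 .\tag{2.2}
$$
*The function $\Phi$ is continuous on $(0,\infty)^n$. The supremum in (1.1) is attained, and $\mathbf a$ attains it if and only if $\nabla\rho_n(\mathbf a)=\theta$.*

*Proof.* Rayleigh's principle with a trial function proportional to $\exp(-\sum_i|z_i|^2/2\theta_i)$ gives
$$
\rho_n(\mathbf a)\ge\mathbf a\cdot\theta-\sum_i\frac1{2\theta_i}-|\theta|_1^2-\sum_i\theta_i^2 .
$$
This proves the upper bound. For the lower bound take $a_i=2|\theta|_1-1/(2\theta_i^2)$. Then $V_{\mathbf a}\le|\theta|_1^2-\sum_i|z_i|^2/(2\theta_i^2)$, and comparison with the harmonic oscillator gives $\rho_n(\mathbf a)\le|\theta|_1^2-\sum_i1/\theta_i$.

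Being finite and convex on an open set, $\Phi$ is continuous and has a subgradient at each point. The remaining assertions follow by convex duality. ∎

Let $f\in\mathcal D$. Since the occupation measure is absolutely continuous, $f(t)$ is a regular level for almost every $t$. The area formula therefore gives
$$
\ell_f=|\theta_f|_1\ \text{ a.e.},\qquad \int_0^1f'(t)^2dt=\int_{\mathbb R}\sum_i\frac{dx}{\theta_{f,i}(x)} .\tag{2.3}
$$
By (2.2), $J(f)<\infty$.

The next lemma will describe several crossings of one interval, in either direction.

**Lemma 2.2.** *Let $W=(W^1,\dots,W^n)$ have independent components on $[0,\lambda]$, each a planar Brownian motion started at $0$ or the time reversal of one.*

1. *For each $\mathbf a$ there is $C$ such that $E\exp\int_0^\lambda V_{\mathbf a}(W_x)dx\le Ce^{\lambda\rho_n(\mathbf a)}$ for $\lambda\ge4$.*
2. *For each $\theta\in(0,\infty)^n$ there is $R$ such that, for every $\eta>0$,*
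$$
\liminf_{\lambda\to\infty}\frac1\lambda\log E\big(e^{-\int_0^\lambda|W_x|^4dx};\,\mathcal G\big)\ge-\Phi(\theta),
$$
*where $\mathcal G$ is the event*
$$
|W_0|,|W_\lambda|\le R,\qquad\int_0^\lambda|W_x|^4dx\le R\lambda,\qquad\max_i\Big|\frac1\lambda\int_0^\lambda|W^i_x|^2dx-\theta_i\Big|\le\eta .
$$

*Proof.* Brownian motion started from Lebesgue measure is reversible. With respect to it, the law of $W$ on $[1,\lambda-1]$ therefore has density $\prod p(W^i_1)\prod p(W^j_{\lambda-1})$. Here $p$ is the standard planar Gaussian density, and the two products run over the forward and the reversed components.

(1) This density is bounded, and $V_{\mathbf a}$ is bounded above. So the expectation is at most
$$
C\langle1,e^{(\lambda-2)\mathcal H_{\mathbf a}}1\rangle\le Ce^{(\lambda-4)\rho_n(\mathbf a)}\|e^{\mathcal H_{\mathbf a}}1\|_2^2 .
$$
The norm is finite by $V_{\mathbf a}\le C-|z|^2$ and Mehler's formula.

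(2) Choose $\mathbf a$ with $\nabla\rho_n(\mathbf a)=\theta$, and $R_0$ with $\int_{|z|\le R_0}\psi_{\mathbf a}^2\ge3/4$. Let $\mathcal G'$ be the event that $|W_1|,|W_{\lambda-1}|\le R_0$ and that the averages of all $|W^i|^2$ and of $|W|^4$ over $[1,\lambda-1]$ are within $\eta'$ of their means under $\psi_{\mathbf a}^2$. Here $0<\eta'<\min(\eta,1)$. For the stationary diffusion, $\mathcal G'$ has probability at least $\frac12-o(1)$, by the ergodic theorem.

On $\mathcal G'$ the density above is at least $c\,\psi_{\mathbf a}(W_1)\psi_{\mathbf a}(W_{\lambda-1})$. Given the middle piece, the two end pieces stay in the ball of radius $R_0+1$ with probability at least $c$. In that case $\mathcal G$ holds, for a suitable $R$ and large $\lambda$. By (2.1), the lower limit is at least $\rho_n(\mathbf a)-\mathbf a\cdot\theta-\eta'\sum_i|a_i|$. Let $\eta'\downarrow0$. ∎

Put $\bar\rho_n(a)=\rho_n(a,\dots,a)$ and $\bar\rho_0=0$. Since $u\,\mathrm{Ai}(u)^2-\mathrm{Ai}'(u)^2$ is a primitive of $\mathrm{Ai}(u)^2$, we have $\|r\|^2=2$.

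**Lemma 2.3.**

1. *$\bar\rho_{n+1}(a)<\bar\rho_n(a)$ for all $n\ge1$ and $a\in\mathbb R$.*
2. *$\bar\rho_2(a^{**})=0$ and $\nabla\rho_2(a^{**},a^{**})=(1/v^{**},1/v^{**})$.*
3. *$v^{**}>b^{**}$.*

*Proof.* (1) The principal eigenfunction in dimension $2n+2$ is a function $\psi(R)$ of $R=|z|$. Use $R\psi(R)$ as a trial function in dimension $2n$. It has the same radial distribution. Its kinetic energy is strictly smaller, because
$$
\int_0^\infty\big((R\psi)'\big)^2R^{2n-1}dR=\int_0^\infty\psi'^2R^{2n+1}dR-(2n-1)\int_0^\infty\psi^2R^{2n-1}dR .
$$

(2) Put $\chi(h)=r(h)/h$. This function is entire, and positive on $[0,\infty)$. The Airy equation $2r''=(h-a^{**})r$ becomes
$$
2h\chi''+4\chi'+(a^{**}h-h^2)\chi=0 .
$$
Thus $\chi(|z|^2)$ is a positive square-integrable eigenfunction on $\mathbb R^4$ with eigenvalue $0$, and so it is the principal one. Under its normalized square, $(h_1,h_2)=(|z_1|^2,|z_2|^2)$ has density proportional to $\chi(h_1+h_2)^2$. Hence $h_1+h_2$ has density $r(h)^2/(v^{**}h)$ and mean $2/v^{**}$. By symmetry, each $h_i$ has mean $1/v^{**}$.

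(3) Put $q=\chi'/\chi$. The Hadamard product of $\mathrm{Ai}$ gives
$$
q'(h)=-\sum_{k\ge1}(h+\alpha_k-\alpha_0)^{-2}<0 .
$$
With $x=x_{a^{**}}$, the function $\omega=h(x'\chi-x\chi')$ vanishes at $0$ and at $\infty$. The two eigenvalue equations give $2\omega'=x\chi\,(\rho(a^{**})+2q)$. So $\omega'$ changes sign exactly once, from positive to negative, and $\omega>0$ on $(0,\infty)$.

It follows that $(\log x)'(h_1)>q(h_1)\ge q(h_1+h_2)$. Thus $\chi(h_1+h_2)^2/x(h_1)^2$ is strictly decreasing in $h_1$. The conditional mean of $h_1$ given $h_2$ is therefore strictly less than $\int hx(h)^2dh=1/b^{**}$. By (2), $1/v^{**}<1/b^{**}$. ∎

### 2.2 Ray–Knight theorems and the Airy function

Write BESQ$^d$ for the squared Bessel process of dimension $d$. Let $X$ be a BESQ$^2$, that is, the squared modulus of a planar Brownian motion, started at $h$ under $\mathbb P_h$. Put $A(y)=\int_0^yX_x\,dx$. We use two classical descriptions of local times.

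**(RK1)** Let $\tau$ be the hitting time of $\lambda>0$. Then $x\mapsto L(\tau,\lambda-x)$ is a BESQ$^2$ started at $0$ for $0\le x\le\lambda$, and continues as a BESQ$^0$ [RY, Chapter XI].

**(RK2)** Fix $y\ge0$. Under the measure $\int_0^\infty dT\,p_T(y)P_T^y$, the variable $h=L(T,y)$ is distributed according to Lebesgue measure. Given $h$, the processes $L(T,y+\cdot)$ and $L(T,y-\cdot)$ are independent and start at $h$. The first is a BESQ$^0$. The second is a BESQ$^2$ on $[0,y]$ and continues as a BESQ$^0$.

For (RK2) see [BY, L], and also [Naj, Section 3]. The measure in question is the integral over $h$ of the law of $B$ stopped when its local time at $y$ reaches $h$, and the two Ray–Knight theorems apply to that law.

For a BESQ$^0$ process $X^\star$ started at $h$, define
$$
w_t(h)\,dt=E\Big(e^{-\int_0^\infty(X^\star_x)^2dx};\ \int_0^\infty X^\star_x\,dx\in dt\Big).
$$
Let $T^0$ and $T^-$ be the times spent by $B$ in $[0,y]$ and in $(-\infty,0)$ up to time $T$. Disintegrate (RK2) with respect to $T$. For every $y\ge0$, almost every $T$, and all bounded measurable $G$, this gives
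$$
p_T(y)E_T^y\big(e^{-H_T}G(T^0,T^-)\big)=\int_0^\infty\! dh\,\mathbb E_h\Big(e^{-\int_0^yX_x^2dx}\int_0^{(T-A(y))_+}\!G(A(y),t)\,w_{T-A(y)-t}(X_0)\,w_t(X_y)\,dt\Big).\tag{2.4}
$$

We take three facts from [HHK2, Section 2.3].

* For $a<a^{**}$, $\int_0^\infty e^{at}w_t\,dt=g_a$.
* The function $w_t(h)$ is at most the density $(8\pi)^{-1/2}t^{-3/2}he^{-h^2/8t}$ of $\int X^\star$. Hence
$$
\|w_t\|\le Ct^{-3/4}.\tag{2.5}
$$
* For $t\ge1$, $w_t=\sum_ke^{-\alpha_k(t-1/2)}\langle w_{1/2},\mathrm e_k\rangle\,\mathrm e_k$. Here $(\mathrm e_k)$ is an orthonormal basis of $L^2$, and $\alpha_k\sim ck^{2/3}$.

Separating the term $k=0$, we obtain
$$
e^{a^{**}t}w_t=r+q_t,\qquad\|q_t\|\le j(t):=Ct^{-3/4}e^{-ct}\quad(t>0),\qquad\sup_{t\ge1}|q_t|\in L^2.\tag{2.6}
$$
The leading term is $r$ because it equals $\lim_{a\uparrow a^{**}}(a^{**}-a)g_a$. It also follows that $a\mapsto r_a$ is continuous from $(-\infty,a^{**}]$ to $L^2$.

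## 3. Two basic propositions

### 3.1 Discretization of the rate function

Fix $f\in\mathcal D$. For each small $\varepsilon>0$ choose a translate of $\varepsilon\mathbb Z$ consisting of regular levels; almost every translate will do. This grid divides $\mathbb R$ into *cells* of length $\varepsilon$.

Let $s_0$ be the first time that $f$ hits the grid. Let $s_k$ be the first time after $s_{k-1}$ at which $|f-f(s_{k-1})|=\varepsilon$. This produces finitely many times $s_0<\dots<s_m<1$. The $k$-th *step* is the piece of $f$ on $[s_{k-1},s_k]$. It crosses a cell $\Gamma_k$, and we let $d_k>0$ be the time that it spends in $\Gamma_k$. For a cell $\Gamma$ put
$$
\theta^\Gamma=(d_k/\varepsilon)_{k:\,\Gamma_k=\Gamma}.
$$

**Proposition 3.1.** *As $\varepsilon\downarrow0$, $\sum_kd_k\to1$. Moreover, for any $c_\varepsilon\to1$,*
$$
\varepsilon\sum_\Gamma\Phi(c_\varepsilon\theta^\Gamma)\to J(f).
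$$

*Proof.* Write $\theta^\varepsilon(x)=\theta^\Gamma$ for $x\in\Gamma$.

**1.** Let $x$ be regular, with preimages $t_1<\dots<t_n$. By compactness, and because $f'(t_i)\ne0$, the set $f^{-1}[x-3\varepsilon,x+3\varepsilon]$ lies within distance $O(\varepsilon)$ of the points $t_i$. On these neighborhoods
$$
f(t)=x+f'(t_i)(t-t_i)+o(\varepsilon).
$$
A step across the cell of $x$ stays within $2\varepsilon$ of $x$. So for small $\varepsilon$ there is exactly one such step near each $t_i$, and there are no others. That step spends time $\varepsilon/|f'(t_i)|+o(\varepsilon)$ in the cell.

Hence $\theta^\varepsilon(x)$ eventually has length $n$, and converges to $\theta_f(x)$. By Fatou's lemma and (2.3),
$$
\liminf_{\varepsilon\downarrow0}\sum_kd_k=\liminf_{\varepsilon\downarrow0}\int|\theta^\varepsilon|_1\ge\int\ell_f=1 .
$$
Since $\sum_kd_k\le1$, the first assertion follows.

**2.** Put $\Upsilon(\theta)=\sum_i1/\theta_i+|\theta|_1^2$. The variation of the $k$-th step inside $\Gamma_k$ is at least $\varepsilon$. Also $\varepsilon|\theta^\Gamma|_1\le\int_\Gamma\ell_f$. The Cauchy–Schwarz inequality gives
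$$
\frac{\varepsilon^2}{d_k}\le\int_{s_{k-1}}^{s_k}f'^2,\qquad\varepsilon|\theta^\Gamma|_1^2\le\int_\Gamma\ell_f^2 .
$$
Summing and using (2.3), we find $\int\Upsilon(\theta^\varepsilon)\le\int\Upsilon(\theta_f)<\infty$. Together with the almost everywhere convergence, this implies $\Upsilon(\theta^\varepsilon)\to\Upsilon(\theta_f)$ in $L^1(\mathbb R)$, by the lemmas of Fatou and Scheffé.

By Lemma 2.1, $\Phi(c_\varepsilon\theta^\varepsilon)\to\Phi(\theta_f)$ almost everywhere, and $0\le\Phi(c_\varepsilon\theta^\varepsilon)\le C\Upsilon(\theta^\varepsilon)$. The generalized dominated convergence theorem completes the proof. ∎

### 3.2 A local limit theorem for operators

To treat unbounded drifts, we let the interaction strength vary in this subsection. Put
$$
\Omega=\{(a,\beta):\beta>0\}\cup\{(a,0):a<0\}.
$$
For complex $\zeta$ with $(\operatorname{Re}\zeta,\beta)\in\Omega$, define a semigroup on $L^2$ by
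$$
S_y^\zeta g(h)=\mathbb E_h\big(e^{\zeta A(y)-\beta\int_0^yX_x^2dx}g(X_y)\big).
$$
For real $a$, let $e^{y\rho(a)}$ be its principal eigenvalue, $x_a$ the eigenfunction, and $\Pi_a$ the orthogonal projection onto $x_a$. We suppress $\beta$ in the notation. For $\beta=1$, $S_y^a=e^{y\mathcal K^a}$. For $\beta=0$, $\rho(a)=-\sqrt{-2a}$. Let $\phi_\sigma$ be the centered normal density with variance $\sigma^2=y\rho''(a)$.

**Proposition 3.2.** *The quantities $\rho,\rho',\rho''$ and $x_a$ are continuous on $\Omega$, and $\rho''>0$. The following hold uniformly on compact subsets of $\Omega$.*

1. *$\|e^{-y\rho(a)}S_y^a-\Pi_a\|\le Ce^{-cy}$.*
2. *For $y\ge3$ there are operators $k_y(t)$, continuous in $t$ and zero for $t\le0$, such that $S_y^\zeta=\int e^{\zeta t}k_y(t)\,dt$. As $y\to\infty$, uniformly in $t\in\mathbb R$,*
$$
\big\|e^{at-y\rho(a)}k_y(t)-\phi_\sigma(t-y\rho'(a))\,\Pi_a\big\|\le o(1)\,y^{-1/2}e^{-|t-y\rho'(a)|/\sqrt y}.\tag{3.1}
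$$

*Proof.* Fix a compact subset of $\Omega$, and enlarge it slightly in the $a$-direction. Identify $L^2$ with the radial functions on $\mathbb R^2$.

**1.** On the compact set, $ah-\beta h^2\le C-ch$. So the kernel of $S_1^\zeta$ is dominated by a fixed square-integrable Mehler kernel. Consequently $S_1^\zeta$ is compact, norm-continuous in $(\zeta,\beta)$, and holomorphic in $\zeta$. For real $\zeta$ it is self-adjoint and non-negative, with a strictly positive kernel. Its principal eigenvalue is therefore simple.

Analytic perturbation theory [K, Chapter VII] and compactness give $s_0>0$ such that
$$
S_y^\zeta=e^{y\rho(\zeta)}\Pi_\zeta+O(e^{y\rho(a)-cy}),\qquad|\zeta-a|\le2s_0 .\tag{3.2}
$$
Here $\rho(\zeta)$ and $\Pi_\zeta$ are holomorphic in $\zeta$ and jointly continuous in $(\zeta,\beta)$. This proves (1) and the continuity assertions.

The second order perturbation formula reads $\rho''(a)=2\sum_{i\ge1}\langle hx_a,\varphi_i\rangle^2/(\rho(a)-\mu_i)$, where $(\mu_i,\varphi_i)$ are the other eigenpairs of the generator. It is positive because $hx_a$ is not a multiple of $x_a$.

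**2.** We next bound $S_1^{a+is}$ for $s\ne0$. Its kernel is the planar heat kernel times an expectation over a Brownian bridge. Separate from the first coordinate of the bridge its first Fourier mode, $\mathcal N\sqrt2\sin(\pi x)/\pi$, and condition on everything else. Then $A(1)=(\mathcal N-n_0)^2/\pi^2+\text{const}$ for some $n_0$. Up to a phase, the conditional expectation is
$$
\int_{\mathbb R}e^{is(n-n_0)^2/\pi^2}G(n)\,dn .
$$
Here $0<G\le C$, the function $G$ vanishes at infinity, and $\log G$ is a polynomial of degree at most four. So $G$ has total variation at most $4C$. The integral of the oscillating factor over any interval is $O(|s|^{-1/2})$. Integration by parts shows that the kernel is at most $C|s|^{-1/2}$ times the heat kernel in modulus. Thus
$$
\|S_1^{a+is}\|\le C|s|^{-1/2}.
$$

The same representation shows that the kernel of $S_1^{a+is}$ is everywhere strictly smaller in modulus than that of $S_1^a$. A compact operator attains its norm, so $\|S_1^{a+is}\|<e^{\rho(a)}$. By continuity,
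$$
e^{-\rho(a)}\|S_1^{a+is}\|\le\min(e^{-c},C|s|^{-1/2}),\qquad|s|\ge s_0 .
$$
The semigroup property now gives
$$
\int_{|s|\ge s_0}e^{-y\rho(a)}\|S_y^{a+is}\|\,ds\le Ce^{-cy},\qquad y\ge3.\tag{3.3}
$$

**3.** Each matrix element of $s\mapsto S_y^{a+is}$ is the Fourier transform of a finite measure on $[0,\infty)$. By (3.3) and Fourier inversion, $k_y$ exists and equals
$$
k_y(t)=\frac1{2\pi}\int e^{-(a+is)t}S_y^{a+is}\,ds
$$
for every admissible $a$. Apply this with $a$ replaced by $a+\eta/\sqrt y$, where $\eta=\pm1$. With $\tau=(t-y\rho'(a))/\sqrt y$ and $u=\eta+is$, we get
$$
\sqrt y\,e^{\eta\tau}e^{at-y\rho(a)}k_y(t)=\frac1{2\pi}\int e^{-is\tau}\Big[e^{-y\rho(a)-u\sqrt y\rho'(a)}S_y^{a+u/\sqrt y}\Big]ds .
$$

The region $|s|\ge s_0\sqrt y$ and the remainder in (3.2) contribute $O(\sqrt y\,e^{C\sqrt y-cy})$. What remains of the bracket is
$$
\exp\big(\tfrac12\rho''(a)u^2+O(|u|^3/\sqrt y)\big)\,\Pi_{a+u/\sqrt y}.
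$$
If $s_0$ was chosen small enough, its norm is at most $Ce^{-cs^2}$ for $|s|\le s_0\sqrt y$. So the bracket converges in $L^1(ds)$ to $e^{\rho''(a)u^2/2}\Pi_a$, uniformly in the parameters.

The right-hand side therefore converges, uniformly in $\tau$, to $e^{\eta\tau}(2\pi\rho''(a))^{-1/2}e^{-\tau^2/2\rho''(a)}\Pi_a$. Taking $\eta$ to be the sign of $\tau$ gives (3.1). ∎

## 4. Proof of Theorems 1.2–1.4

### 4.1 Proof of Theorem 1.2

Let $\mathcal B(f,\gamma)$ be the open ball in $\mathcal C$ with center $f$ and radius $\gamma$.

**STEP 1.** *For every $f\in\mathcal C$, $\ \lim_{\gamma\downarrow0}\limsup_{T\to\infty}\frac1T\log\mathbb M_T(\mathcal B(f,\gamma))\le-J(f)$.*

*Proof.* **1.** Suppose that $f\notin\mathcal D$. If $f$ is not absolutely continuous with $f'\in L^2$, the claim follows from Schilder's theorem and $e^{-H_T}\le1$. Otherwise consider the lower semicontinuous functional
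$$
\mathcal E(g)=\sup_{\varphi\in C_c(\mathbb R)}\Big[2\int_0^1\varphi(g(t))\,dt-\int_{\mathbb R}\varphi^2\Big].
$$
It equals $\|\ell_g\|_2^2$ when $g$ has a square-integrable occupation density, and is infinite otherwise. Since $H_T=T\mathcal E(\xi_T)$ and $\mathcal E(f)=\infty$, the claim follows again.

**2.** Let $f\in\mathcal D$. Fix $\varepsilon$ and the grid of Section 3.1. The path $f$ crosses a grid level whenever it hits one, and spends no time on the grid. By induction on $k\le m$, the quantities $s_k$ and $d_k$, viewed as functionals of the path, are continuous at $f$, and the grid points visited at the times $s_k$ are locally constant.

Given $\eta>0$, the following therefore holds for small $\gamma$. Every path in $\mathcal B(f,\gamma)$ completes $m$ steps before time $1$, through the same cells and in the same directions as $f$, with times $d_k$ within $\eta$ of those of $f$.

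**3.** Put $\lambda=\varepsilon T$, and restrict to the event that the first $m$ steps of $B$ on the magnified grid have these directions. By the strong Markov property, and up to translation and reflection, the steps are distributed as $m$ independent Brownian paths run until they hit $\lambda$, restricted to the event that none of them hits $-\lambda$. For an upper bound we may drop the last restriction.

By (RK1), the local time of the $k$-th path in its own cell is then $|W^k|^2$. Here $W^k$ is a planar Brownian motion or its reversal, according to the direction of the step. Put $W^\Gamma=(W^k)_{k:\Gamma_k=\Gamma}$. Discarding all other local time gives
$$
H_T\ge\sum_\Gamma\int_0^\lambda|W^\Gamma_x|^4dx .
$$
Moreover, $\big|\int_0^\lambda|W_x^k|^2dx-Td_k\big|\le\eta T$ on the event $\xi_T\in\mathcal B(f,\gamma)$.

Take any $a_1,\dots,a_m$, and group them into vectors $\mathbf a^\Gamma$. Independence and Lemma 2.2(1) yield
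$$
\mathbb M_T(\mathcal B(f,\gamma))\le C\exp\Big(-T\sum_ka_kd_k+\eta T\sum_k|a_k|+\lambda\sum_\Gamma\rho_{n(\Gamma)}(\mathbf a^\Gamma)\Big),
$$
where the last sum runs over the cells crossed by $n(\Gamma)\ge1$ steps. Let $T\to\infty$, $\gamma\downarrow0$ and $\eta\downarrow0$, and then optimize over the $a_k$. This gives the bound $-\varepsilon\sum_\Gamma\Phi(\theta^\Gamma)$. Now apply Proposition 3.1. ∎

**STEP 2.** *For $f\in\mathcal D$ and $\gamma>0$, $\ \liminf_{T\to\infty}\frac1T\log\mathbb M_T(\mathcal B(f,\gamma))\ge-J(f)$.*

*Proof.* Fix a small $\varepsilon$. Put $\lambda=\varepsilon T$ and $c_\varepsilon=(1+\varepsilon)/\sum_kd_k$. Let $\tau_0=0$, and let $\tau_k$ be the first time after $\tau_{k-1}$ at which $B$ hits $T(f(s_k)-f(s_0))$. The $m$ pieces of $B$ between these times are independent.

By (RK1), the local time of the $k$-th piece has two parts. Its *main part* is $|W^k|^2$, on the interval that the piece crosses. Its *tail* is a BESQ$^0$, extending behind the starting point of the piece.

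For each cell impose the event $\mathcal G$ of Lemma 2.2(2), with $\theta=c_\varepsilon\theta^\Gamma$ and $\eta=1/(2m)$. The tails then have bounded initial values. Hence there is $K$, independent of $T$, such that each tail is bounded by $K$ and dies out within distance $K$ with conditional probability at least $1/2$. Impose these events too.

For large $T$ we then have
$$
\Big|\frac{\tau_k}T-c_\varepsilon\sum_{i\le k}d_i\Big|<\varepsilon,\qquad0\le k\le m .
$$
In particular $\tau_m>T$. Since $0\le s_k-\sum_{i\le k}d_i\le1-\sum_{i\le m}d_i$, Proposition 3.1 shows that $\max_k|\tau_k/T-s_k|$ is bounded by a quantity that vanishes with $\varepsilon$.

On $[\tau_{k-1},\tau_k]$, the path $B/T$ is within $2\varepsilon$ of $f(s_{k-1})$. On $[s_{k-1},s_k]$, the path $f$ is within $\varepsilon$ of $f(s_{k-1})$. By uniform continuity of $f$, we conclude that $\xi_T\in\mathcal B(f,\gamma)$ if $\varepsilon$ is small enough.

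The sum of the main parts has $L^2$-norm $O(\sqrt T)$, and the sum of the tails has $L^2$-norm $O(1)$. Therefore
$$
H_T\le H_{\tau_m}\le\sum_\Gamma\int_0^\lambda|W_x^\Gamma|^4dx+O(\sqrt T).
$$
By Lemma 2.2(2), the lower limit is at least $-\varepsilon\sum_\Gamma\Phi(c_\varepsilon\theta^\Gamma)$. Apply Proposition 3.1 once more. ∎

Steps 1–2 show that $J$ is lower semicontinuous and that the weak large deviation principle holds [DZ, Theorem 4.1.11]. The measures $\mathbb M_T$ are exponentially tight, being dominated by the Wiener laws of $\xi_T$. This gives the full principle and the compactness of the level sets [DZ, Lemma 1.2.18]. The statement for $\mathbb Q_T$ follows from Theorem 1.1(1). ∎

### 4.2 Proof of Theorem 1.3

For a bounded continuous function $F$ on $[0,\infty)$ put
$$
Z_T(y;F)=p_T(y)E_T^y\big(e^{-H_T}F(T^-/T)\big).
$$
Along with (1.3), we prove that
$$
\frac{Z_T(y;F)}{Z_T(y)}\to\int_0^1F\big(u(1-b_\infty/b^{**})\big)\,du\qquad\text{if }y/T\to b_\infty<b^{**}.\tag{4.1}
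$$
It suffices to consider sequences $(T,y)$ along which $y$ and $b=y/T$ converge in $[0,\infty]$.

We may also avoid, for each $y$, a null set of values of $T$, such as the one in (2.4). The reason is that all quantities in (1.3) and (4.1) are continuous in $T$. To check this for $Z_T(y;F)$, scale to the path $Y_t+vt$ on $[0,1]$, where $Y$ is a standard bridge. Its time below $0$ is almost surely continuous at each given $v$. The Fourier transform $\int_0^1e^{i\omega(Y_t+vt)}dt$ of its occupation density is continuous in $v$, and has second moment at most
$$
\int_0^1\!\!\int_0^1e^{-\omega^2|t-s|(1-|t-s|)/2}\,ds\,dt\le\frac C{1+\omega^2}.
$$
By Plancherel's theorem and dominated convergence, the self-intersection local time is continuous in $v$ in probability. This suffices.

**STEP 3.** *Formulas (1.3) and (4.1) hold if $y$ is bounded.*

*Proof.* Here $a=a^{**}$ for large $T$, and $\Psi\sim T$. On $\{T^0>T/2\}$ we have $H_T\ge T^2/4y$, so this event contributes $o(e^{-aT})$. On its complement we use (2.4).

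By (2.6), the function $Q=r+\int_0^\infty|q_t|\,dt+\sup_{t\ge1}|q_t|$ belongs to $L^2$. If $u\ge2$, then one of $t$ and $u-t$ is at least $1$. Hence
$$
\Big|\int_0^uF(t/T)\big[e^{au}w_{u-t}(h)w_t(h')-r(h)r(h')\big]dt\Big|\le CQ(h)Q(h').
$$
Apply this with $u=T-A(y)$. Note also that
$$
\Big|1_{\{A(y)\le T/2\}}\int_0^{T-A(y)}F(t/T)\,dt-T\int_0^1F\Big|\le CA(y)\le Ce^{A(y)} .
$$
We obtain
$$
e^{aT}Z_T(y;F)=T\langle r,S_y^ar\rangle\int_0^1F+O\big(\langle Q,S_y^aQ\rangle+\langle r,S_y^{a+1}r\rangle\big)+o(1).
$$
The error is $O(1)$, while $\langle r,S_y^ar\rangle\ge\kappa^2e^{y\rho(a)}\ge c$. ∎

**STEP 4.** *Formulas (1.3) and (4.1) hold if $y\to\infty$ and $b$ is bounded.*

*Proof.* **1.** In terms of $k_y$, formula (2.4) says that, for almost every $T$,
$$
Z_T(y;F)=\int_0^\infty\!\!\int_0^\infty F(t_2/T)\,\langle w_{t_1},k_y(T-t_1-t_2)w_{t_2}\rangle\,dt_1dt_2 .\tag{4.2}
$$
The parameter $a$ stays in a compact set. Insert (2.6) and (3.1), and put $\nu(t)=e^{-\delta t}\langle r+q_t,x_a\rangle$. This gives
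$$
e^{aT-y\rho(a)}Z_T(y;F)=\iint F(t_2/T)\,\nu(t_1)\nu(t_2)\,\phi_\sigma(D-t_1-t_2)\,dt_1dt_2+\mathcal R,\tag{4.3}
$$
where
$$
|\mathcal R|\le o(1)\int_0^\infty\big(u+1+(j*j)(u)\big)M(u)\,du,\qquad M(u)=y^{-1/2}e^{-\delta u-|D-u|/\sqrt y}.
$$

Put $\Lambda=\min(\sqrt y,1/\delta)$, which is bounded away from $0$. By (1.2), either $D=0$ or $\delta=0$. In both cases direct integration gives
$$
\Psi\asymp\int_0^\infty uM(u)\,du\asymp D+\frac{\Lambda^2}{\sqrt y},\qquad\int_0^\infty(1+j*j)M\le\frac{C\Lambda}{\sqrt y}\le\frac{C\Psi}\Lambda .\tag{4.4}
$$
Here we used that $j*j$ is integrable. Thus $\mathcal R=o(\Psi)$.

By Proposition 3.2(1), $\langle r_a,S_y^ar_a\rangle\sim e^{y\rho(a)}\langle r_a,x_a\rangle^2$, and $\langle r_a,x_a\rangle\asymp1$. For (1.3), it remains to show that the double integral in (4.3) is asymptotic to $\langle r_a,x_a\rangle^2\Psi$ when $F=1$.

**2.** Suppose that $\delta\to0$. Then $\Lambda\to\infty$. Since $e^{-\delta u}\phi_\sigma(D-u)\le CM(u)$, estimate (4.4) shows that the terms containing $q_{t_1}$ or $q_{t_2}$ contribute $o(\Psi)$. What is left is
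$$
\langle r,x_a\rangle^2\int_0^\infty e^{-\delta u}\phi_\sigma(u-D)\int_0^uF(t/T)\,dt\,du .
$$
For $F=1$ this equals $\langle r,x_a\rangle^2\Psi$, which proves (1.3) because $r_a\to r$. If $b_\infty<b^{**}$, then $\delta=0$, $D/T\to1-b_\infty/b^{**}$ and $\sigma=O(\sqrt T)$. This proves (4.1).

**3.** Suppose that $\delta$ has a positive limit. Then $D=0$, and $\nu$ has a fixed integrable majorant. Also $\int_0^\infty\nu=\langle g_a,x_a\rangle$. By dominated convergence, the double integral with $F=1$ is asymptotic to $\langle g_a,x_a\rangle^2/(\sigma\sqrt{2\pi})$.

Since $\delta\sigma\to\infty$, we have $\Psi\sim\delta^{-2}/(\sigma\sqrt{2\pi})$. As $r_a=\delta g_a$, formula (1.3) follows. ∎

**STEP 5.** *Formula (1.3) holds if $b\to\infty$.*

*Proof.* Pass to the Brownian motion $bB_{t/b^2}$, and mark the quantities of the rescaled model with a tilde. Then
$$
\tilde\beta=b^{-3},\qquad\tilde T=\tilde y=b^2T,\qquad\tilde a=a/b^2,\qquad\tilde\rho(\cdot)=\rho(b^2\,\cdot)/b,\qquad\tilde\sigma=b^2\sigma .
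$$
With $\tilde g=\int_0^\infty e^{\tilde at}\tilde w_t\,dt=g_a(\cdot/b)$, we also have
$$
\tilde Z_{\tilde T}(\tilde y)=Z_T(y)/b,\qquad\langle\tilde g,\tilde S^{\tilde a}_{\tilde y}\tilde g\rangle=b\,\langle g_a,S_y^ag_a\rangle .
$$

Now $\tilde\rho'(\tilde a)=1$. The function $\tilde\rho'$ is increasing, and converges on $(-\infty,0)$ to $u\mapsto(-2u)^{-1/2}$. Hence $(\tilde a,\tilde\beta)\to(-\frac12,0)\in\Omega$, and Proposition 3.2 applies uniformly.

The bound (2.5) holds for every interaction strength, so $e^{\tilde at}\|\tilde w_t\|\le Ct^{-3/4}e^{-t/4}$. Eventually $\tilde a\ge-1$ and $\tilde\beta\le1$. Then $\tilde g\ge g_{-1}$, so $\langle\tilde g,\tilde x_{\tilde a}\rangle$ is bounded away from $0$.

Insert (3.1) into the rescaled version of (4.2). Dominated convergence and Proposition 3.2(1) give
$$
\tilde Z_{\tilde T}(\tilde y)\sim\frac{e^{-\tilde a\tilde T}\langle\tilde g,\tilde S^{\tilde a}_{\tilde y}\tilde g\rangle}{\tilde\sigma\sqrt{2\pi}},\qquad\text{that is,}\qquad Z_T(y)\sim\frac{e^{-aT}\langle g_a,S_y^ag_a\rangle}{\sigma\sqrt{2\pi}} .
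$$
Finally $\delta\sigma\sim\tilde\sigma/2\to\infty$. So again $\Psi\sim\delta^{-2}/(\sigma\sqrt{2\pi})$, and (1.3) follows. ∎

Steps 3–5 prove (1.3). To deduce (1.4), use $\|r\|^2=2$ for $b=0$ and Proposition 3.2(1) for $b>0$. We have $\Psi\sim D$ for $b<b^{**}$ and $\Psi=\sigma/\sqrt{2\pi}$ for $b=b^{**}$. The case $b>b^{**}$ was computed in part 3 of Step 4. ∎

### 4.3 Proof of Theorem 1.4

Assertion (2) is Lemma 2.3(3).

**STEP 6.** *Theorem 1.4(1) holds.*

*Proof.* Let $f\in\mathcal D$ with $f(1)=b$, and put $a=a(b)\le a^{**}$. At regular levels, $N_f$ is odd in $(0,b)$ and even outside $[0,b]$. By Lemma 2.3,
$$
\bar\rho_n(a)<\rho(a)\quad(n\ge2),\qquad\bar\rho_n(a)<\bar\rho_2(a)\le0\quad(n\ge3),
$$
and $\bar\rho_2(a)=0$ only for $a=a^{**}$. Taking $\mathbf a=(a,\dots,a)$ in (1.1), we get
$$
J(f)\ge a\int\ell_f-\int\bar\rho_{N_f(x)}(a)\,dx\ge a-b\rho(a)=I(b).
$$
By Lemmas 2.1 and 2.3, equality holds if and only if both of the following conditions are met.

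* For almost every $x\in(0,b)$, $N_f(x)=1$ and $\theta_f(x)=\rho'(a)$.
* For almost every $x\notin[0,b]$, either $N_f(x)=0$, or $a=a^{**}$ and $\theta_f(x)=(1/v^{**},1/v^{**})$.

The paths listed in the theorem satisfy these conditions.

Conversely, suppose that $f$ satisfies them. Put $m_-=\min f$ and $m_+=\max f$. The total variation of $f$ is
$$
\int N_f=2(m_+-m_-)-b .
$$
A path from $0$ to $b$ that visits $m_+$ before $m_-$ has variation at least $2(m_+-m_-)+b$. A path that visits them in the other order has variation at least $2(m_+-m_-)-b$. In either case equality requires monotonicity on the three resulting time intervals.

So for $b>0$ the path moves monotonically from $0$ to $m_-$, then to $m_+$, and then to $b$. For $b=0$ the opposite order is also possible.

Since the occupation measure is absolutely continuous, the two conditions determine $|f'(t)|$ for almost every $t$. It equals $1/\rho'(a)$ when $f(t)\in(0,b)$, and $v^{**}$ otherwise. The time spent in $(0,b)$ is $b\rho'(a)=\min(1,b/b^{**})$. Thus $f$ is one of the listed paths. ∎

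**STEP 7.** *Theorem 1.4(3) holds.*

*Proof.* **1.** Let $y=y_T\ge0$ with $y/T\to b$, and let $\mathcal M_b$ be the compact set of minimizers. Fix $\gamma>0$. Since $J$ has compact level sets, there is $\eta\in(0,\gamma)$ such that the closed set
$$
\mathcal A=\{f:\operatorname{dist}(f,\mathcal M_b)\ge\gamma,\ |f(1)-b|\le2\eta\}
$$
satisfies $\inf_{\mathcal A}J>I(b)$.

Gaussian bounds on the maximum of the bridge, and on its oscillations over unit time intervals, give $P_T^y(\|\xi_T-\xi_{T-1}\|_\infty>\eta)\le e^{-cT^2}$ for large $T$. Up to time $T-1$, the measure $p_T(y)P_T^y$ has density $p_1(y-B_{T-1})\le1$ with respect to $P$. Since $H_T\ge H_{T-1}$, it follows that
$$
p_T(y)E_T^y\big(e^{-H_T};\,\operatorname{dist}(\xi_T,\mathcal M_b)\ge2\gamma\big)\le\mathbb M_{T-1}(\mathcal A)+e^{-cT^2}.
$$

Theorem 1.3 gives $Z_T(y)=e^{-TI(b)+o(T)}$. By Theorem 1.2, the conditional probability of $\operatorname{dist}(\xi_T,\mathcal M_b)\ge2\gamma$ therefore tends to $0$. So along any sequence $T\to\infty$ the conditional laws have weak limit points, and all of these are supported on $\mathcal M_b$.

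**2.** The time spent below $0$ is a continuous functional at each element of $\mathcal M_b$. By (4.1), it is uniform on $[0,1-b/b^{**}]$ under every limit point when $b<b^{**}$. For $0<b<b^{**}$ its value at $f_{b,u}$ is $u(1-b/b^{**})$, so the limit is $f_{b,U}$. For $b\ge b^{**}$, the set $\mathcal M_b$ is a single path.

Finally let $y=0$. The minimizers that spend time $u$ below $0$ are $f_{0,u}$ and $-f_{0,1-u}$. Time reversal exchanges these two paths and preserves the conditional law. They therefore receive equal weight, and the limit is $\pm f_{0,U}$. ∎
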